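\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Minimal ideal Lagrangian submanifolds]{Structure and global rigidity of minimal $\delta(n_1,\ldots,n_k)$-ideal Lagrangian submanifolds in complex space forms}
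\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal Lagrangian submanifold of a complex space form $\tilde M^n(4c)$ satisfies Chen's inequality
\[
\delta(n_1,\ldots,n_k)\le \tfrac12\Big(n(n-1)-\sum_j n_j(n_j-1)\Big)c
\]
for each of its $\delta$-invariants. We study the equality case for all $n$, all $c$ and all tuples. Locally, the submanifolds attaining equality are products, joins or horospherical extensions of products, and their factors are subject only to a numerical condition on their ranks. We determine the factors of rank two and three. In particular, we obtain a Weierstrass representation of all minimal $\delta(2)$-ideal Lagrangian submanifolds in every dimension. Globally, $CP^n$ contains a complete example that is not totally geodesic if and only if $n$ is odd and the invariant is $\delta(n-1)$. For $n=3$ the closed examples are the circle bundles over complex Legendre curves.
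\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $n$ with sectional curvature $K$. To a subspace $L\subseteq T_pM$ with orthonormal basis $\{e_1,\ldots,e_r\}$ one assigns the number $\tau(L)=\sum_{a<b}K(e_a\wedge e_b)$, and one writes $\tau(p)=\tau(T_pM)$. For $n\ge3$, let $\mathcal S(n)$ be the set of tuples $(n_1,\ldots,n_k)$ of integers with $2\le n_1\le\cdots\le n_k\le n-1$ and $n_1+\cdots+n_k\le n$. The \emph{$\delta$-invariant} that B.-Y. Chen \cite{c00a} attached to such a tuple is
\[
\delta(n_1,\ldots,n_k)(p)=\tau(p)-\min\{\tau(L_1)+\cdots+\tau(L_k)\},
\]
the minimum being taken over pairwise orthogonal subspaces $L_j\subseteq T_pM$ with $\dim L_j=n_j$. We put
\[
b(n_1,\ldots,n_k)=\frac12\Big(n(n-1)-\sum_{j=1}^kn_j(n_j-1)\Big).
\]
For Lagrangian submanifolds, these invariants are related to the squared mean curvature $H^2$ as follows.

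\begin{theorem}[Chen \cite{c00a,c00b}]\label{T:1.1}
Let $M$ be a Lagrangian submanifold of a complex space form $\tilde M^n(4c)$ and let $(n_1,\ldots,n_k)\in\mathcal S(n)$. Then
\begin{equation}\label{chen}
\delta(n_1,\ldots,n_k)\le\frac{n^2(n+k-1-\sum n_j)}{2(n+k-\sum n_j)}H^2+b(n_1,\ldots,n_k)c .
\end{equation}
The mean curvature vanishes at every point where equality holds.
\end{theorem}

Equality thus holds identically in \eqref{chen} exactly when $M$ is minimal and
\begin{equation}\label{ideal}
\delta(n_1,\ldots,n_k)=b(n_1,\ldots,n_k)c .
\end{equation}
We then call $M$ \emph{minimal $\delta(n_1,\ldots,n_k)$-ideal}. These are the ideal Lagrangian submanifolds of \cite{c00b}. They are also the minimal submanifolds attaining equality in the inequalities of Chen, Dillen, Van der Veken and Vrancken \cite{cdvv13}, in which the coefficient of $H^2$ is optimal.

The non-minimal equality case of the optimal inequalities has been worked out for several tuples, among them $(2,2)$ in dimension five \cite{cpw} and $(2,n-2)$ for $n\ge5$ \cite{cdvv17}. In both papers some of the resulting families are built from minimal ideal submanifolds of lower dimension. The minimal case itself is only discussed in a remark in \cite{cdvv17}, where already the $\delta(2)$-ideal family is regarded as too big for a classification.

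The following is known about the minimal case. Chen \cite{c00b} treated ideal submanifolds with full first normal bundle: they are products if $c=0$ and do not exist if $c\ne0$. Chen and Prieto-Mart\'in \cite{cp} treated $\delta(2,2)$ in dimension five. For $\delta(2)$, the examples of constant scalar curvature are totally geodesic, apart from a Berger sphere in $CP^3$ \cite{cdvv96}. The three-dimensional $\delta(2)$-ideal examples were described by Bryant \cite{br06} in $\C^3$ and by Bolton, Scharlach, Vrancken and Woodward \cite{bsvw,bsv} in $CP^3$. Dekimpe, Van der Veken and Vrancken \cite{dvv} mapped a generic $\delta(2)$-ideal example in $\C^n$ to a point or a minimal totally complex surface in $\mathbf HP^{n-1}$, and reversed this construction for $n=3$.

In this paper we deal with all tuples at once. We split the second fundamental form at a point into indecomposable blocks and show that this pointwise splitting always integrates. The submanifold is therefore a product, a join, or a horospherical extension of a product, and \eqref{ideal} says that the ranks of the factors can be packed into boxes of sizes $n_1,\ldots,n_k$. We then determine the factors of rank two and three, which are the only ones when $n_k\le3$. In particular, in every dimension, the minimal $\delta(2)$-ideal Lagrangian submanifolds of $\tilde M^n(4c)$ are produced by the holomorphic solutions of
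\[
g_1(z)^2+\cdots+g_n(z)^2=-cz^2 .
\]
In contrast with this local abundance, we prove that \emph{a complete ideal Lagrangian submanifold of $CP^n$ is totally geodesic unless $n$ is odd and the tuple is $(n-1)$}. The exception occurs for every odd $n$, and we classify the closed examples for $n=3$.

Section 2 fixes notation and recalls some facts on horizontal lifts and relative nullity. Section 3 contains the pointwise description of the second fundamental form. The splitting is proved in Section 4, and the factors of low rank are found in Section 5. Complete submanifolds are the subject of Section 6. The main theorems are collected in Section 7, together with the two questions that we leave open.

\section{Preliminaries}

\subsection{Basic formulas}
We normalize $c\in\{0,1,-1\}$, so that $\tilde M^n(4c)$ is $\C^n$, $CP^n(4)$ or $CH^n(-4)$. Submanifolds are connected and immersed, and \emph{closed} means compact without boundary. Recall that minimal submanifolds are real analytic.

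Let $M$ be Lagrangian, with Levi-Civita connection $\nabla$ and second fundamental form $h$. We write
\[
h(X,Y)=JA_XY,\qquad C(X,Y,Z)=\<A_XY,Z\>.
\]
The \emph{cubic form} $C$ is totally symmetric, and $M$ is minimal if and only if $\tr A_X=0$ for all $X$. The equations of Gauss and Codazzi read
\begin{align}
&R(X,Y)Z=c\big(\<Y,Z\>X-\<X,Z\>Y\big)+[A_X,A_Y]Z,\label{gauss}\\
&(\nabla_XC)(Y,Z,W)\ \text{ is totally symmetric.}\label{codazzi}
\end{align}

\subsection{Horizontal lifts and cones}
If $c=0$, put $\V=\C^n$ and let $f:M\to\V$ be the immersion. If $c=\pm1$, let $\V$ be $\C^{n+1}$ with the Hermitian form $(z,w)=cz_0\bar w_0+\sum_{j\ge1}z_j\bar w_j$, and let $f$ be a local horizontal lift of $M$ through the Hopf fibration \cite{rec}. This is a Legendre immersion into the quadric $(z,z)=c$, which is $S^{2n+1}$ or $H^{2n+1}_1$. Conversely, every such Legendre immersion projects to a Lagrangian one.

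We write $\<\,,\>$ for the real part of $(\,,)$ and regard tangent vectors of $M$ as vectors of $\V$. In all three cases the flat connection $D$ of $\V$ satisfies
\begin{equation}\label{flat}
D_XY=\nabla_XY+\ii A_XY-c\<X,Y\>f .
\end{equation}

Let $\hat M$ be $M$ if $c=0$, and the cone $\{\rho f:\rho>0\}$ if $c=\pm1$. It is Lagrangian in $\V$, and its tangent space $\Pi_p$ is $T_pM$ or $T_pM\oplus\R f(p)$ respectively. The Hermitian form is real on $\Pi_p$, and $\V=\Pi_p\oplus\ii\Pi_p$. The cubic form of the cone vanishes in the radial direction and is a positive multiple of $C$ on $TM$. We extend $A_X$ complex linearly to $\V$, with $A_Xf=0$ if $c\neq0$.

\subsection{Relative nullity}
Put $\cN_p=\{T\in T_pM:A_T=0\}$ and $\cD_p=\cN_p^\perp$. The dimension of $\cD_p$ is the \emph{rank} of $M$ at $p$. Where the rank is constant, $\cN$ is a smooth distribution, and by \eqref{codazzi} it is totally geodesic. The \emph{splitting tensor} of $T\in\cN$ is the endomorphism $B_TX=(\nabla_XT)^{\cD}$ of $\cD$. Differentiating $C(T,\cdot,\cdot)=0$ gives
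\begin{equation}\label{split}
(\nabla_TC)(X,Y,Z)=(\nabla_XC)(T,Y,Z)=-C(B_TX,Y,Z),\qquad X,Y,Z\in\cD .
\end{equation}
Along a unit speed geodesic $\gamma$ in a leaf of $\cN$, the tensor $B=B_{\gamma'}$ satisfies the Riccati equation
\begin{equation}\label{riccati}
B'=-B^2-c\,\id ,
\end{equation}
because $R(X,\gamma')\gamma'=cX$ for $X\in\cD$. The next lemma goes back to Ferus \cite{fe}; see also \cite[Chapter 7]{dt}. We include the argument in the form we need.

\begin{lemma}\label{L:ferus}
Let $M$ be complete, let $p$ be a point of maximal rank and let $T\in\cN_p$ be a unit vector. If $c=1$, then $B_T$ has no real eigenvalue. If $c=-1$, its real eigenvalues lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic with $\gamma'(0)=T$, and identify the tangent spaces along $\gamma$ by parallel transport. Suppose that $\gamma([0,t_0))$ lies in the open set of maximal rank. By \eqref{riccati}, the solution of $\mathcal J'=B\mathcal J$, $\mathcal J(0)=\id$, is $\mathcal J=\cos t\,\id+\sin t\,B_T$ for $c=1$ and $\mathcal J=\cosh t\,\id+\sinh t\,B_T$ for $c=-1$. By \eqref{split},
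\[
C_{\gamma(t)}(\mathcal J(t)X,Y,Z)=C_p(X,Y,Z),\qquad X,Y,Z\in\cD_p ,
\]
and this persists at $t=t_0$. Hence $\mathcal J(t_0)$ is injective and the rank at $\gamma(t_0)$ is again maximal. The same applies to negative $t$. So $\mathcal J(t)$ is invertible for all real $t$, which is the assertion.
\end{proof}

\section{The second fundamental form of minimal ideal Lagrangian submanifolds}

This section contains three lemmas. The first decomposes the cubic form, the second expresses \eqref{ideal} in terms of this decomposition, and the third concerns an algebra that contains the splitting tensors. A subspace of $T_pM$ is called \emph{invariant} if every $A_X$ preserves it.

\begin{lemma}\label{L:blocks}
Let $M$ be a minimal Lagrangian submanifold of $\tilde M^n(4c)$.
\begin{itemize}
\item[(a)] At each point, $\cD$ is an orthogonal sum $\cD_1\oplus\cdots\oplus\cD_s$ of minimal nonzero invariant subspaces. An invariant subspace either contains $\cD_i$ or is orthogonal to it. In particular, the $\cD_i$ are unique up to order.
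\item[(b)] $A_XY=0$ for $X\in\cD_i$ and $Y\perp\cD_i$. The restriction $C_i$ of $C$ to $\cD_i$ is trace-free, the vectors $A_XY$ with $X,Y\in\cD_i$ span $\cD_i$, and $r_i=\dim\cD_i\ge2$.
\item[(c)] Every point of an open dense subset of $M$ has a neighborhood on which $s$ is constant and $\cN,\cD_1,\ldots,\cD_s$ are smooth distributions.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\cN$ is invariant. Since the $A_X$ are symmetric, so is the orthogonal complement of any invariant subspace. This gives the decomposition. If $E$ and $E'$ are invariant, then $A_XY=A_YX\in E\cap E'$ for $X\in E$ and $Y\in E'$. The first statement of (b) follows, and the others follow from it, from minimality and from $\cD_i\cap\cN=0$. If an invariant subspace $E$ does not contain $\cD_i$, then $E\cap\cD_i=0$, so that $A_X$ vanishes on $\cD_i$ for $X\in E$. The $\cD_i$-component of $X$ then lies in $\cN$ and is zero. This proves (a).

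By (a), the symmetric endomorphisms of $\cD$ commuting with all $A_X$ are the linear combinations of the projections onto the $\cD_i$. They are the solutions of a linear system with smooth coefficients. On an open dense set, both the rank and the dimension of this solution space are locally constant, so the solutions form a smooth bundle. A local section with $s$ distinct eigenvalues has the $\cD_i$ as its eigenspaces, which proves (c).
\end{proof}

We call the $\cD_i$ the \emph{blocks} and $(r_1,\ldots,r_s)$ the \emph{type} of $M$ at $p$. The points in (c) are called \emph{regular}. A minimal Lagrangian submanifold, or its Legendre lift, is \emph{simple of rank $r$} if its type is $(r)$ everywhere. We say that $(r_1,\ldots,r_s)$ \emph{fits into} $(n_1,\ldots,n_k)$ if $\{1,\ldots,s\}$ is a disjoint union of possibly empty sets $I_1,\ldots,I_k$ such that
\[
\sum_{i\in I_j}r_i\le n_j,\qquad j=1,\ldots,k .
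\]

\begin{lemma}\label{L:fit}
A minimal Lagrangian submanifold satisfies \eqref{ideal} at $p$ if and only if its type at $p$ fits into $(n_1,\ldots,n_k)$.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_k$ be pairwise orthogonal with $\dim L_j=n_j$, and let $L_0$ be the orthogonal complement of their sum. In an adapted orthonormal basis, \eqref{gauss} and $H=0$ give
\[
\tau-\sum_{j=1}^k\tau(L_j)=b(n_1,\ldots,n_k)c-\frac12\sum_{j=1}^k\big|\tr h|_{L_j}\big|^2-\frac12{\sum_{a,b}}'|h(e_a,e_b)|^2 ,
\]
where the last sum omits the pairs lying in a common $L_j$ with $j\ge1$. So \eqref{ideal} holds if and only if, for some choice of the $L_j$, all $L_j$ are invariant, $L_0\subseteq\cN$, and the partial traces vanish. In that case each block lies in some $L_j$ with $j\ge1$ by Lemma \ref{L:blocks}(a), so the type fits. Conversely, if the type fits, we enlarge the spaces $\bigoplus_{i\in I_j}\cD_i$ to dimension $n_j$ by pairwise orthogonal subspaces of $\cN$. This is possible because $\sum n_j\le n$, and the resulting $L_j$ have the required properties.
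\end{proof}

Following Harrison \cite{ha}, we define the \emph{center} of the cubic form by
\[
\cZ=\{P\in\operatorname{End}\cD:\ C(PX,Y,Z)=C(X,PY,Z)\text{ for all }X,Y,Z\in\cD\},
\]
and we define $\cZ_i\subseteq\operatorname{End}\cD_i$ in the same way from $C_i$. By \eqref{split}, \emph{every splitting tensor belongs to $\cZ$}. Part (a) of the next lemma is Harrison's observation and does not require minimality.

\begin{lemma}\label{L:center}
{\rm(a)} $\cZ$ is a commutative algebra. If $M$ is minimal, then moreover:
\begin{itemize}
\item[(b)] the elements of $\cZ$ preserve each block;
\item[(c)] a symmetric element of $\cZ_i$ is a multiple of the identity;
\item[(d)] if the rank is three, then $\cZ=\R\,\id$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $\cZ$ can be moved from any argument of $C$ to any other. For $P,P'\in\cZ$, each of $C(PP'X,Y,Z)$, $C(P'PX,Y,Z)$ and $C(X,P'PY,Z)$ therefore equals $C(X,PY,P'Z)$. Since $\cD\cap\cN=0$, this proves (a). If $X\in\cD_i$ and $Y\in\cD_j$ with $j\ne i$, then $C(PX,Y,Z)=C(X,Y,PZ)=0$, which gives (b). A symmetric element of $\cZ_i$ commutes with all $A_X$ on $\cD_i$, so its eigenspaces are invariant. This gives (c).

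For (d), suppose that $P\in\cZ$ is not a multiple of the identity. Either $P$ has a simple real eigenvalue, or $P-\lambda\,\id$ is nonzero and nilpotent for some real $\lambda$. In both cases some polynomial in $P$ has rank one, namely a spectral projection or the last nonzero power of $P-\lambda\,\id$. Write this element of $\cZ$ as $X\mapsto\theta(X)U$. Then $\theta(X)C(U,Y,Z)$ is totally symmetric, so $C(U,\cdot,\cdot)$ is a multiple of $\theta^2$. As $\tr A_U=0$, we get $A_U=0$, a contradiction.
\end{proof}

\section{Classification in terms of simple factors}

Throughout this section $M$ is a minimal Lagrangian submanifold of $\tilde M^n(4c)$, and we work near a regular point of type $(r_1,\ldots,r_s)$.

\subsection{Proof that the blocks span orthogonal subspaces}
A superscript $i$ denotes the component in $\cD_i$.

\begin{lemma}\label{L:parallel}
Let $Y$ be a section of $\cD_i$. Then $(\nabla_XY)^j=0$ for all $j\ne i$ and all $X$. If $X\perp\cD_i$, then $\nabla_XY\in\cD_i$.
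\end{lemma}

\begin{proof}
Let $Z,W$ be sections of $\cD_j$ with $j\ne i$. Since $A_YZ=A_YW=0$,
\begin{equation}\label{mixed}
(\nabla_XC)(Y,Z,W)=-\<\nabla_XY,A_ZW\>
\end{equation}
for every $X$. Recall that the vectors $A_ZW$ span $\cD_j$.

Let first $X$ be a section of $\cN$ or of a third block. Then $A_XY=A_XW=A_YW=0$, so $(\nabla_ZC)(X,Y,W)=0$. By \eqref{codazzi} and \eqref{mixed}, $(\nabla_XY)^j=0$.

Next let $X\in\cD_i$. For $V\in\cD_j$ define $P_V\in\operatorname{End}\cD_i$ by
\[
\<P_VX,Y\>=\<\nabla_XY,V\>=-\<\nabla_XV,Y\>.
\]
This expression is tensorial in $X$, $Y$ and $V$. Formula \eqref{mixed}, with $i$ and $j$ interchanged, gives $(\nabla_XC)(V,Y,Y')=C(P_VX,Y,Y')$ for $Y'\in\cD_i$. Hence $P_V\in\cZ_i$ by \eqref{codazzi}. Now take $V=A_ZW$ and put $U=(\nabla_ZW)^i$. The Codazzi equation $(\nabla_XC)(Y,Z,W)=(\nabla_ZC)(W,X,Y)$ becomes
\[
\<P_VX,Y\>=\<\nabla_ZW,A_XY\>=\<A_UX,Y\>.
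\]
So $P_V$ is symmetric and trace-free, and it vanishes by Lemma \ref{L:center}(c). By linearity, $P_V=0$ for all $V\in\cD_j$. Thus $(\nabla_XY)^j=0$ and $(\nabla_XV)^i=0$ for $X\in\cD_i$. The second identity, with $i$ and $j$ interchanged, is the remaining case $X\in\cD_j$ of the first assertion.

Finally, let $T$ be a section of $\cN$. Then $\<\nabla_XY,T\>=-\<Y,\nabla_XT\>$ vanishes for $X\in\cN$ because $\cN$ is totally geodesic, and for $X\in\cD_j$, $j\neq i$, by Lemma \ref{L:center}(b).
\end{proof}

The next lemma is in the spirit of Moore's lemma on product immersions \cite{mo}, although no intrinsic product structure is available at this stage.

\begin{lemma}\label{L:spans}
Let $\mathcal U$ be a suitable neighborhood of a regular point, and let $W_i\subseteq\V$ be the complex span of all the spaces $\cD_i(q)$, $q\in\mathcal U$. Then:
\begin{itemize}
\item[(a)] the $W_i$ are pairwise orthogonal;
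\item[(b)] $W_i$ is the complex span of $W_i\cap\Pi_p$, for every $p\in\mathcal U$;
\item[(c)] if some $W_i$ is degenerate, then $c=-1$ and a fixed nonzero null vector lies in $\Pi_p$ for all $p\in\mathcal U$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{L:parallel}, $\cD_i^\perp$ is totally geodesic. So it is locally the kernel of the differential of a submersion $u_i$ to $\R^{r_i}$. The map $(u_1,\ldots,u_s)$ is again a submersion, and we complete it to a chart $(u_0,u_1,\ldots,u_s)$ mapping $\mathcal U$ onto a product of balls. For $X\perp\cD_i$ and a section $Y$ of $\cD_i$, formula \eqref{flat} gives $D_XY=\nabla_XY\in\cD_i$. Hence the subspace $\cD_i\subseteq\V$ depends only on $u_i$. Given $p,q\in\mathcal U$ and $i\ne j$, there is a point with the same $u_i$ as $p$ and the same $u_j$ as $q$. The spaces $\cD_i(p)$ and $\cD_j(q)$ are two blocks at this point, so they are orthogonal for the Hermitian form. This proves (a).

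By (a), the orthogonal projection of $W_i$ to $\cD(p)\otimes\C$ lies in $\cD_i(p)\otimes\C$. Therefore $A_XW_i\subseteq W_i$ at every point. Let $\sigma_p$ be the conjugation of $\V$ that fixes $\Pi_p$. Differentiating $\sigma Y=Y$ for sections $Y$ of $\Pi$ gives $D_X\sigma=2\ii A_X\circ\sigma$. Take $w\in\cD_i(q)$ and a curve $\gamma$ from $q$ to $p$. Then $w(t)=\sigma_{\gamma(t)}w$ solves
\begin{equation}\label{ode}
w'(t)=2\ii A_{\gamma'(t)}w(t),\qquad w(0)=w,
\end{equation}
so it stays in $W_i$. Hence $\sigma_pW_i=W_i$, which is (b).

If $W_i$ is degenerate, then $c=-1$ and the radical of $W_i$ is a complex null line. This line is preserved by $\sigma_q$, so it contains a nonzero vector $w\in\Pi_q$. As $w$ is orthogonal to all $W_j$, we have $A_Xw=0$ everywhere. The solution of \eqref{ode} is then constant, so $w\in\Pi_p$ for all $p$.
\end{proof}

We shall use the following observation. Suppose that $\V=W_0\oplus\cdots\oplus W_s$ is an orthogonal sum of complex subspaces and that
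\begin{equation}\label{prod}
\Pi=(\Pi\cap W_0)\oplus\cdots\oplus(\Pi\cap W_s)
\end{equation}
at every point. The projection of $\hat M$ to $W_i$ then has constant rank, and locally its image is a Lagrangian submanifold $\hat M_i\subseteq W_i$ with tangent space $\Pi\cap W_i$. By comparing dimensions, $\hat M$ is locally an open part of $\hat M_0\times\cdots\times\hat M_s$.

If the spaces $W_1,\ldots,W_s$ of Lemma \ref{L:spans} are nondegenerate, and $W_0$ is the orthogonal complement of their sum, then \eqref{prod} holds. The cubic form of a product is the sum of the cubic forms of its factors, and $\cD_i\subseteq W_i$. So $\hat M_0$ is totally geodesic, and $\hat M_i$ has cubic form $C_i$ for $i\geq 1$.

\subsection{Classification in $\C^n$}
For $c=0$ all subspaces are nondegenerate, and we have proved the following.

\begin{proposition}\label{P:C}
Near a regular point of type $(r_1,\ldots,r_s)$, a minimal Lagrangian submanifold of $\C^n$ is congruent to
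\begin{equation}\label{formC}
(G_1,\ldots,G_s,y),\qquad y\in\R^{m_0},
\end{equation}
where $G_i:M_i^{m_i}\to\C^{m_i}$ is simple of rank $r_i$ and $m_0+m_1+\cdots+m_s=n$. Conversely, every such product is minimal Lagrangian of type $(r_1,\ldots,r_s)$.
\end{proposition}

\subsection{Classification in $CP^n$}

\begin{proposition}\label{P:CP}
Near a regular point of type $(r_1,\ldots,r_s)$, the horizontal lift of a minimal Lagrangian submanifold of $CP^n(4)$ is congruent to a join
\begin{equation}\label{formCP}
(\rho_1\Phi_1,\ldots,\rho_s\Phi_s,y),\qquad \rho_i>0,\quad y\in\R^{m_0},\quad \rho_1^2+\cdots+\rho_s^2+|y|^2=1,
\end{equation}
where $\Phi_i:M_i^{m_i}\to S^{2m_i+1}$ is simple of rank $r_i$ and $m_0+\sum_{i\ge1}(m_i+1)=n+1$. Conversely, every such join is minimal Legendre of type $(r_1,\ldots,r_s)$.
\end{proposition}

\begin{proof}
The cone $\hat M$ is locally a product, as above. The position vector $x$ lies in $\Pi$, so its component $x_i$ in $W_i$ is tangent to $\hat M_i$. In particular, $\hat M_0$ is part of a linear Lagrangian subspace. On $\hat M_i$ we have $D_Xx_i=X$, so $x_i$ lies in the relative nullity and its splitting tensor is the identity. For $i\ge1$ this forces $x_i\ne0$. Hence $\hat M_i$ is locally the cone over a Legendre immersion $\Phi_i$, which is simple of rank $r_i$. Conversely, the cone over \eqref{formCP} is the product of $\R^{m_0}$ and the cones over the $\Phi_i$.
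\end{proof}

\subsection{Classification in $CH^n$}
Let $G:M'\to\C^{n-1}$ be a Lagrangian immersion, and let $\chi$ be a local primitive of the closed form $\<dG,\ii G\>$. The \emph{horospherical extension} of $G$ is the map from $\R\times M'$ to $\V$ given by
\begin{equation}\label{horo}
f=e^t(1+\zeta,\zeta,G),\qquad \zeta=\tfrac12\big(|G|^2+e^{-2t}-1\big)+\ii\chi .
\end{equation}
Maps of this form also occur in \cite{cdvv17}.

\begin{lemma}\label{L:horo}
The map \eqref{horo} is a Legendre immersion into $H^{2n+1}_1$ with metric $dt^2+e^{2t}\<dG,dG\>$, and its cubic form is $e^{2t}$ times that of $G$. Every Legendre immersion into $H^{2n+1}_1$ for which $\Pi$ contains a fixed nonzero null vector is locally congruent to such a map.
\end{lemma}

\begin{proof}
Put $w=(1,1,0,\ldots,0)$. For any map $f=e^t(1+\zeta,\zeta,G)$ with $t$ real, the conditions $(f,f)=-1$ and $\Im(df,f)=0$ are equivalent to
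\begin{equation}\label{zeta}
\Re\zeta=\tfrac12\big(|G|^2+e^{-2t}-1\big),\qquad d\Im\zeta=\<dG,\ii G\>.
\end{equation}
For the map \eqref{horo} we have $\partial_tf=f-e^{-t}w$, and $Xf=e^t\big((X\zeta)w+(0,0,XG)\big)$ for vector fields $X$ on $M'$. Consequently $\partial_t^2f=f$, $\partial_tXf=Xf$ and $XYf=e^t\big((XY\zeta)w+(0,0,XYG)\big)$. The first assertion follows.

For the second, we may assume that the null vector is $w$. The number $(f,w)$ is real, because $f,w\in\Pi$, and it is nonzero, because $f$ is timelike. Replacing $f$ by $-f$ if necessary, we write $(f,w)=-e^t$, so that $f=e^t(1+\zeta,\zeta,G)$ for some maps $\zeta$ and $G$. The vector $T=w-e^tf$ is tangent to $M$. It satisfies $T(e^t)=-e^{2t}$ and $T(e^tG)=-e^{2t}G$. Hence $Tt\neq0$ and $TG=0$, and $T\Im\zeta=0$ by \eqref{zeta}. So $G$ and $\Im\zeta$ are defined on the local space $M'$ of integral curves of $T$. The formula for $Xf$ gives $(Xf,Yf)=e^{2t}(XG,YG)$, so $G$ is a Lagrangian immersion.
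\end{proof}

\begin{proposition}\label{P:CH}
Near a regular point of type $(r_1,\ldots,r_s)$, the horizontal lift of a minimal Lagrangian submanifold of $CH^n(-4)$ is congruent to one of the following, where all $\rho_i$ are positive and the $i$-th factor is simple of rank $r_i$:
\begin{itemize}
\item[(a)] $(\rho_1\Phi_1,\ldots,\rho_s\Phi_s,y)$, where $\Phi_i:M_i^{m_i}\to S^{2m_i+1}$, the vector $y$ lies in the Lorentzian space $\R^{m_0}_1$, and $\rho_1^2+\cdots+\rho_s^2+\<y,y\>=-1$;
\item[(b)] $(\rho_1\Phi_1,\ldots,\rho_s\Phi_s,y)$, where $\Phi_1:M_1^{m_1}\to H_1^{2m_1+1}$, $\Phi_i:M_i^{m_i}\to S^{2m_i+1}$ for $i\ge2$, $y\in\R^{m_0}$, and $-\rho_1^2+\rho_2^2+\cdots+\rho_s^2+|y|^2=-1$;
\item[(c)] the horospherical extension of a product \eqref{formC} in $\C^{n-1}$.
\end{itemize}
In {\rm(a)} and {\rm(b)}, $m_0+\sum_{i\ge1}(m_i+1)=n+1$. Conversely, all these maps are minimal Legendre immersions of type $(r_1,\ldots,r_s)$.
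\end{proposition}

\begin{proof}
If some $W_i$ is degenerate, then Lemmas \ref{L:spans}(c) and \ref{L:horo} show that $f$ is the horospherical extension of a minimal Lagrangian immersion of the same type. Proposition \ref{P:C} then gives (c). Otherwise, exactly one of $W_0,\ldots,W_s$ has index one, and the component of $f$ in it is timelike. The proof of Proposition \ref{P:CP} gives (a) if this space is $W_0$, and (b) if it is not. The converse follows as in Proposition \ref{P:CP} and from Lemma \ref{L:horo}.
\end{proof}

\section{Classification of the simple factors of rank two and three}

\subsection{Rank two}
We describe a submanifold of rank two as the envelope of a two-parameter family of totally geodesic Lagrangian submanifolds. This family turns out to be a harmonic map, so the loop group method of Dorfmeister, Pedit and Wu \cite{dpw} applies to it. For minimal Lagrangian surfaces in $CP^2$ that method is developed in \cite{dm}.

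To treat the three ambient spaces together, we identify $\C^n$ with $\{1\}\times\C^n\subseteq\C^{n+1}$ when $c=0$. Put $Q=\operatorname{diag}(c,1,\ldots,1)$ and $o=(1,0,\ldots,0)^{\top}$. Let $S$ be the component through $o$ of
\[
\{\xi\in\R^{n+1}:\ \xi_0^2+c(\xi_1^2+\cdots+\xi_n^2)=1\}.
\]
It represents a totally geodesic Lagrangian submanifold. Let
\[
\mathfrak k=\{QX: X\text{ real and skew}\},\qquad
\mathfrak p=\{\ii QY: Y\text{ real and symmetric},\ \tr QY=0\}.
\]
Then $[\mathfrak k,\mathfrak k]$ and $[\mathfrak p,\mathfrak p]$ lie in $\mathfrak k$, and $[\mathfrak k,\mathfrak p]\subseteq\mathfrak p$. The group generated by $\mathfrak k\oplus\mathfrak p$ acts on $\tilde M^n(4c)$ by holomorphic isometries, and the subgroup generated by $\mathfrak k$ is transitive on $S$. We write $\mathfrak k^{\C}$ and $\mathfrak p^{\C}$ for the complex spans. Every $P\in\exp\mathfrak k^{\C}$ satisfies $PQP^\top=Q$. Hence, for $a\in\C^{n+1}$ and $v=(P^\top)^{-1}a$,
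\begin{equation}\label{conj}
P\,Qaa^\top P^{-1}=Qvv^\top,\qquad v^\top Qv=a^\top Qa .
\end{equation}
If $\xi\in S$ and $v^\top\xi=0$, then $Qv$ is the complex tangent vector of $S$ dual to the restriction of $v^\top$ to $T_\xi S$. By transitivity, it suffices to check this at $\xi=o$, where it is clear.

Let $\Lambda$ be the Banach Lie algebra of absolutely convergent series $\sum_jX_j\lambda^j$ on $|\lambda|=1$ with $X_j\in\mathfrak k^{\C}$ for even $j$ and $X_j\in\mathfrak p^{\C}$ for odd $j$. Let $\Lambda_{<0}$ and $\Lambda_{\ge0}$ be the subalgebras of series with only negative, respectively nonnegative, powers. Let $\Lambda_{\R}$ be the subalgebra given by $\bar X_j=(-1)^jX_{-j}$; its elements take values in $\mathfrak k\oplus\mathfrak p$. Finally, let $\Lambda_+=\{X\in\Lambda_{\ge0}:X_0\in\ii\mathfrak k\}$. Then
\begin{equation}\label{loops}
\Lambda=\Lambda_{\R}\oplus\Lambda_+,\qquad \Lambda=\Lambda_{<0}\oplus\Lambda_{\ge0},\qquad\Lambda_{\ge0}=\mathfrak k\oplus\Lambda_+ .
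\end{equation}
By the inverse function theorem, each of these sums gives a unique and smooth factorization $\exp X=\exp X'\exp X''$ near the identity, with $X'$ and $X''$ in the two summands. The first two are the local Iwasawa and Birkhoff factorizations.

\medskip
\noindent\emph{The construction.} Let $a=(a_0,\ldots,a_n)^\top$ be holomorphic near $0\in\C$, with
\begin{equation}\label{data}
a^\top Qa=0,\qquad a(0)\ne0,\qquad a_0(0)=0 .
\end{equation}
Solve the linear equation
\begin{equation}\label{potential}
d\Psi=\Psi\cdot\ii\lambda^{-1}Qaa^\top dz,\qquad\Psi(0)=\id ,
\end{equation}
and factor $\Psi=FP$ with $F\in\exp\Lambda_{\R}$ and $P\in\exp\Lambda_+$. Let $P_0$ be the constant term of $P$, and put $v=(P_0^\top)^{-1}a$. Define
\begin{equation}\label{weier}
M_a=\{(z,\xi):\ \xi\in S,\ v(z)^\top\xi=0\},\qquad f_a(z,\xi)=F(z)|_{\lambda=1}\,\xi .
\end{equation}

\begin{proposition}\label{P:rank2}
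Let $n\ge2$, and let $g=(g_1,\ldots,g_n)$ be holomorphic near $0$ with
\begin{equation}\label{null}
g_1^2+\cdots+g_n^2=-cz^2,\qquad g(0)\ne0 .
\end{equation}
For $a=(z,g)$, the map $f_a$ defines near $(0,o)$ a minimal Lagrangian submanifold of $\tilde M^n(4c)$ of rank two. Every minimal Lagrangian submanifold of rank two is, near each of its points, congruent to one of these.
\end{proposition}

\begin{proof}
\emph{Step 1: $f_a$ is minimal of rank two wherever it is an immersion.} Let $a$ satisfy \eqref{data}. The form $F^{-1}dF=P\Psi^{-1}d\Psi P^{-1}-dP\,P^{-1}$ lies in $\Lambda_{\R}$ and contains no power of $\lambda$ below $-1$. By \eqref{conj},
\begin{equation}\label{mc}
F^{-1}dF=\alpha+\ii\lambda^{-1}Qvv^\top dz+\ii\lambda\,Q\bar v\bar v^\top d\bar z,\qquad v^\top Qv=0,
\end{equation}
with $\alpha$ taking values in $\mathfrak k$. Put $\lambda=1$ and write \eqref{mc} as $\alpha+\ii\beta$, so that $\beta$ is real.

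At a point of $M_a$, the restriction of $v^\top$ to $T_\xi S$ is a nonzero null covector, so its real and imaginary parts are independent. Hence $M_a$ is an $n$-manifold and $z$ is a submersion on it. Since $\beta\xi=0$ on $M_a$, we have $df_a=F\omega$, where $\omega=d\xi+\alpha\xi$ takes values in $T_\xi S$. Where $\omega$ is injective, $f_a$ is thus an immersion with tangent space $F\,T_\xi S$. It is therefore Lagrangian for $c=0$ and Legendre for $c=\pm1$. Differentiating $F\omega(Y)$ gives
\[
C(X,Y,Z)=\<\beta(X)\omega(Y),\omega(Z)\>=2\Re\big(dz(X)\,\theta(Y)\,\theta(Z)\big),\qquad\theta=v^\top\omega .
\]
Since $C$ is symmetric and $\theta,\bar\theta$ are independent, $dz=\kappa\theta$ for a nowhere vanishing function $\kappa$. So $C=2\Re(\kappa\theta^3)$ with $\theta$ null. This form is trace-free and has rank two.

\emph{Step 2: $f_a$ is an immersion at $(0,o)$ if and only if $a_0'(0)\ne0$.} To first order in $z$, the series $\log\Psi$ has only a $\lambda^{-1}$-term. Its components in $\Lambda_{\R}$ and $\Lambda_+$ then have no constant term to first order. So $\alpha=0$ and $dv=a'(0)dz$ at $z=0$. The tangent space of $M_a$ at $(0,o)$ is therefore given by $a_0'(0)dz+a(0)^\top d\xi=0$, and $\omega=d\xi$ there. This proves the claim, and with it the first assertion of the proposition.

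\emph{Step 3: the loop of flat connections.} Conversely, let $M$ be minimal of rank two and let $p\in M$. Choose an orthonormal frame with $e_1,e_2\in\cD$ and dual forms $\omega^j$. Let $E$ be the matrix with columns $f,e_1,\ldots,e_n$. After a congruence, $E(p)=\id$. Being trace-free, the cubic form is $2\Re(\kappa\theta^3)$ with $\theta=\omega^1+\ii\omega^2$ and $\kappa\ne0$. Let $\Sigma$ be a surface through $p$ transversal to $\cN$, and let $z$ be a complex coordinate on $\Sigma$, centered at $p$, such that $\theta$ is a multiple of $dz$. By \eqref{flat}, on $\Sigma$ we have
\[
E^{-1}dE=\alpha+\ii(\beta'+\bar\beta'),\qquad\beta'=Qvv^\top dz,
\]
where $\alpha$ takes values in $\mathfrak k$ and $v$ is a nonzero multiple of $(0,1,\ii,0,\ldots,0)^\top$.

Put $v'=\partial_{\bar z}v-\alpha(\partial_{\bar z})^\top v$ and $N=v'v^\top+vv'^\top$. Since $\alpha Q$ is skew,
\[
d\beta'+\alpha\wedge\beta'+\beta'\wedge\alpha=QN\,d\bar z\wedge dz,\qquad v'^\top Qv=0 .
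\]
The imaginary part of the Maurer--Cartan equation says that $QN$ is real. As $N$ is symmetric and $N_{00}=0$, the matrix $N$ is real, also when $c=0$. From $NQv=0$ we therefore get $NQ\bar v=0$, that is,
\[
(v^\top Q\bar v)\,v'+(v'^\top Q\bar v)\,v=0 .
\]
Since $v^\top Q\bar v>0$, this shows first that $v'$ is a multiple of $v$, and then that $v'=0$. Thus $d\beta'+\alpha\wedge\beta'+\beta'\wedge\alpha=0$. Together with the real part of the Maurer--Cartan equation, this means that $\alpha+\ii\lambda^{-1}\beta'+\ii\lambda\bar\beta'$ is flat for every $\lambda$. Integration gives $F\in\exp\Lambda_{\R}$ satisfying \eqref{mc}, with $F(0)=\id$ and $F|_{\lambda=1}=E|_\Sigma$.

\emph{Step 4: the holomorphic data.} Factor $F=\Psi R$ with $\Psi\in\exp\Lambda_{<0}$ and $R\in\exp\Lambda_{\ge0}$. The form $\Psi^{-1}d\Psi=RF^{-1}dF\,R^{-1}-dR\,R^{-1}$ contains only negative powers of $\lambda$, and none below $-1$. By \eqref{conj} it equals $\ii\lambda^{-1}Qaa^\top dz$, where $a=(R_0^\top)^{-1}v$ satisfies \eqref{data}. This form is flat, so $Qaa^\top$ is holomorphic. Since $a_1(0)\ne0$, so is $a$.

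By the third sum in \eqref{loops}, $R^{-1}=UP$ with $U\in\exp\mathfrak k$ and $P\in\exp\Lambda_+$. The construction applied to $a$ therefore yields $FU$ and $U^\top v$ in place of $F$ and $v$. After the substitution $\xi\mapsto U^{-1}\xi$, the map $f_a$ becomes
\[
(q,\xi)\mapsto E(q)\xi,\qquad q\in\Sigma,\quad\xi\in S,\quad\xi_1=\xi_2=0 .
\]
For fixed $q$, this parametrizes the leaf of $\cN$ through $q$, by \eqref{flat}. Since $\Sigma$ is transversal to the leaves, $f_a$ is a regular parametrization of $M$ near $p$. By Step 2, $a_0$ has a simple zero at $0$. The construction depends only on $aa^\top dz$, so we may pass to a coordinate $\tilde z$ with $\tilde z^3=3\int_0^za_0^2\,dz$. In this coordinate we can take $a_0=\tilde z$, and \eqref{data} becomes \eqref{null}.
\end{proof}

\subsection{Rank three}
By Lemma \ref{L:center}(d), the next proposition covers every minimal Lagrangian submanifold of rank three.

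\begin{proposition}\label{P:rank3}
Let $M\subseteq\tilde M^n(4c)$ be simple of rank $r$, with $\cZ=\R\,\id$ at every point. Near each point of an open dense subset, $M$ has one of the forms of Propositions \ref{P:C}--\ref{P:CH} with $s=1$, where
\begin{itemize}
\item[(a)] a factor $\Phi_1$ has dimension $r$;
\item[(b)] a factor $G_1$ has dimension $r$, or is the cone over a minimal Legendre submanifold of $S^{2r+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
We work on $\hat M$. Its relative nullity $\hat\cN$ is $\cN$ if $c=0$ and $\cN\oplus\R f$ otherwise. All splitting tensors are multiples of the identity, so there is a linear form $\ell$ on $\hat\cN$ such that
\[
D_XT\equiv\ell(T)X\pmod{\hat\cN}
\]
for all sections $T$ of $\hat\cN$ and all $X\in\Pi$. If $c\ne0$, the position vector $x$ satisfies $\ell(x)=1$. If $c=0$, we restrict to an open set on which $\ell$ vanishes everywhere or nowhere. Put $\mathcal K=\ker\ell$. For a section $T$ of $\mathcal K$, the flatness of $D$ gives
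\[
\ell(D_YT)X-\ell(D_XT)Y\equiv0\pmod{\hat\cN}.
\]
Since $r\ge2$, we can choose $X\notin\hat\cN+\R Y$, and we get $\ell(D_YT)=0$. So $\mathcal K$ is a fixed subspace of $\V$.

If $\mathcal K$ is degenerate, it contains a nonzero null vector, and Lemma \ref{L:horo} reduces the statement to the case $c=0$. Otherwise \eqref{prod} holds with $W_0=\mathcal K\otimes\C$ and $W_1=W_0^\perp$. The factor $\hat M_0$ is totally geodesic, and $\hat M_1$ has dimension $r$ if $\ell=0$ and $r+1$ if $\ell\ne0$. For $c\ne0$, the factor $\hat M_1$ is a cone, as in the proof of Proposition \ref{P:CP}, and we obtain (a).

There remains the case $c=0$, $\ell\ne0$. Let $T$ be the section of the relative nullity of $\hat M_1$ with $\ell(T)=1$. Then $d(x_1-T)=\varphi\,T$ for a one-form $\varphi$. Exterior differentiation gives $\varphi(Y)X\equiv\varphi(X)Y$ modulo $T$, so $\varphi=0$. Hence $\hat M_1$ is a cone with vertex $x_1-T$.
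\end{proof}

\section{Classification of complete submanifolds}

\subsection{The type of a complete submanifold}
For general complete submanifolds of spheres, Ferus \cite{fe} bounds the relative nullity by means of the Radon--Hurwitz number of the rank. In the Lagrangian case the splitting tensors commute, and the bound drops to one. Minimality is not needed for this.

\begin{proposition}\label{P:nullity}
Let $M$ be a complete Lagrangian submanifold of $CP^n(4)$ that is not totally geodesic. Then its maximal rank is $n$ or $n-1$. In the second case $n$ is odd.
\end{proposition}

\begin{proof}
Let $p$ be a point of maximal rank. By Lemma \ref{L:center}(a), the tensors $B_T$, $T\in\cN_p$, have a common eigenvector in $\cD_p\otimes\C$. Its eigenvalue $\mu(T)$ is linear in $T$. By Lemma \ref{L:ferus}, the linear map $\Im\mu:\cN_p\to\R$ is injective, so $\dim\cN_p\le1$. If $\cN_p\ne0$, then $\cD_p$ has an endomorphism without real eigenvalues, so $n-1$ is even.
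\end{proof}

\begin{proposition}\label{P:oneblock}
Let $M$ be a complete minimal Lagrangian submanifold of $\tilde M^n(4c)$, $c=\pm1$, with at least two blocks at some regular point $p$. Then $c=-1$, and near $p$ the submanifold is of the form {\rm(c)} of Proposition \ref{P:CH}.
\end{proposition}

\begin{proof}
The rank is constant near $p$, hence maximal by analyticity. Suppose that near $p$ the lift $f$ has the form \eqref{formCP}, or one of the forms (a), (b) of Proposition \ref{P:CH}. Since $s\ge2$, the factor $\Phi_2$ maps into a sphere, and $1-c\rho_2^2>0$. Let $x_2=(0,\rho_2\Phi_2,0,\ldots,0)$ and $T=x_2-c\rho_2^2f$. Both $x_2$ and $f$ lie in the relative nullity of the cone, and $\<T,f\>=0$. So $T\in\cN$. Moreover,
\[
|T|^2=\rho_2^2(1-c\rho_2^2),\qquad D_XT=(1-c\rho_2^2)X\quad\text{for }X\in\cD_2 .
\]
The splitting tensor of $T/|T|$ thus has the real eigenvalue $(\rho_2^{-2}-c)^{1/2}$, which exceeds $1$ if $c=-1$. This contradicts Lemma \ref{L:ferus}.
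\end{proof}

\subsection{The exceptional case in $CP^n$}
Rank $n-1$ is realized by the following known construction; see Ejiri and Tsukada \cite{et}, and Storm \cite{st} for $n=3$.

\begin{example}\label{E:twistor}
Let $n=2d+1$, and let $I$ be an antilinear isometry of $\V=\C^{n+1}$ with $I^2=-\id$. On the complex vector space $(\V,I)$, the form $\<\ii\,\cdot,\cdot\>$ is the real part of a complex symplectic form. A holomorphic immersion of a compact complex $d$-manifold $\mathcal X$ into the projective space of $(\V,I)$ is a \emph{complex Legendre immersion} if its cone is Lagrangian for this form. Let $M_{\mathcal X}$ be the pull-back to $\mathcal X$ of the Hopf circle bundle of $(\V,I)$, and let $f:M_{\mathcal X}\to S^{2n+1}$ be the natural immersion.

The cone over $f$ is Lagrangian with respect to $\ii$. It is minimal, because it is complex with respect to $I$. So $f$ projects to a closed minimal Lagrangian submanifold of $CP^n(4)$, which we again denote by $M_{\mathcal X}$. The field $T=If$ is a unit Killing field of $M_{\mathcal X}$. Since $D_XT=IX\in\Pi$, it lies in $\cN$. By Lemma \ref{L:fit}, $M_{\mathcal X}$ is minimal $\delta(n-1)$-ideal. It is totally geodesic only if $\mathcal X$ is linear.

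Nonlinear examples exist for every $d\geq1$: the twisted cubic for $d=1$, and the Segre embedding of $CP^1\times Q^{d-1}$ for $d\ge2$, where $Q^{d-1}\subseteq CP^d$ is a smooth quadric \cite{lm}. By a theorem of Bryant \cite{br82}, every compact Riemann surface admits a complex Legendre embedding in $CP^3$. The twisted cubic gives the Berger sphere of \cite{cdvv96}.
\end{example}

\begin{proposition}\label{P:killing}
Let $M$ be a closed minimal Lagrangian submanifold of $CP^n(4)$. Suppose that some nonempty open subset carries a unit Killing field $T$ with $A_T=0$. Then $M$ has the same image as some $M_{\mathcal X}$.
\end{proposition}

\begin{proof}
The tensor $\phi=\nabla T$ is skew, and $\phi T=0$. Since $T$ is Killing, \eqref{gauss} gives
\[
(\nabla_X\phi)Y=R(X,T)Y=\<T,Y\>X-\<X,Y\>T .
\]
Differentiating $\phi T=0$ yields $\phi^2X=-X+\<X,T\>T$. As in \eqref{split}, $C(\phi X,Y,Z)$ is totally symmetric, so $A_X\phi=-\phi A_X$. Define $I$ on $\Pi$ by $If=T$ and $IY=\phi Y-\<Y,T\>f$, and extend it antilinearly to $\V$. This is an isometry with $I^2=-\id$. By \eqref{flat} and the formulas just found,
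\[
D_X(If)=IX,\qquad D_X(IY)=I\nabla_XY-\ii\,\phi A_XY-\<X,Y\>T=I(D_XY).
\]
So $I$ is constant, and $I\Pi=\Pi$ on an open set.

Let $f:M'\to S^{2n+1}$ be a maximal connected horizontal lift, that is, a leaf of the flat circle bundle over $M$ induced by the Hopf fibration. By \eqref{flat} and minimality, $\det(f,e_1,\ldots,e_n)^2$ is constant on $M'$. So the holonomy consists of roots of unity of order dividing $2n+2$, and $M'$ is compact. By analyticity, $I\Pi=\Pi$ on all of $M'$.

The diffeomorphisms of $M'$ preserving $f$ form a group $\Gamma$. It acts freely, because $f$ is locally injective, and it is finite, because the fibers of $f$ are finite. The flow of the tangent field $If$ covers the action of $e^{tI}$ on the sphere, so it induces a free circle action on $M'/\Gamma$. The quotient $\mathcal X$ is compact and is immersed in the projective space of $(\V,I)$. The tangent spaces of its cone are Lagrangian and $I$-invariant. Hence $\mathcal X$ is complex Legendre and $M'/\Gamma=M_{\mathcal X}$.
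\end{proof}

The harmonic function in the next proof was used by Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{dksv} in their study of three-dimensional minimal submanifolds with nullity in spheres.

\begin{proposition}\label{P:three}
A closed minimal $\delta(2)$-ideal Lagrangian submanifold of $CP^3(4)$ has the same image as $M_{\mathcal X}$ for some compact complex Legendre curve $\mathcal X$.
\end{proposition}

\begin{proof}
The totally geodesic case corresponds to a line, so assume that $C\not\equiv0$. The zero set $\mathcal O$ of $C$ is a compact analytic set. We claim that its dimension is at most one. Otherwise it contains an analytic surface $\{t=0\}$, with $dt\neq0$. We can then write $C=t^mC'$ locally, where $m\ge1$ and $C'$ does not vanish identically on this surface. By \eqref{codazzi}, $dt\otimes C'$ is totally symmetric along the surface, so $C'$ is a multiple of $dt^3$ there. As $C'$ is trace-free, this is impossible. Thus $\mathcal O$ has finite length, and therefore zero capacity \cite[Section 4.7]{eg}. That is, there are Lipschitz functions $\eta_j$ with compact support in $M\setminus\mathcal O$ such that $\eta_j\to1$ almost everywhere and $\int|\nabla\eta_j|^2\to0$.

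On $M\setminus\mathcal O$ the rank is two. Choose a local orthonormal frame $e_1,e_2,T$ with $T\in\cN$. Since $C=2\Re(\kappa(\omega^1+\ii\omega^2)^3)$, the rotation of $\cD$ by a right angle belongs to $\cZ$, so it commutes with $B_T$. Hence
\[
\nabla_{e_1}T=ue_1+ve_2,\qquad\nabla_{e_2}T=-ve_1+ue_2,\qquad\nabla_TT=0
\]
for real functions $u,v$. By Lemma \ref{L:ferus}, $v\ne0$. We choose the frame so that $v>0$; then $v$ is defined on all of $M\setminus\mathcal O$. Write $\nabla_{e_1}e_1=\alpha e_2-uT$ and $\nabla_{e_2}e_2=\beta e_1-uT$, so that $[e_1,e_2]=-\alpha e_1+\beta e_2-2vT$. The equation $R(e_1,e_2)T=0$ and \eqref{riccati} give
\[
e_1u=e_2v,\qquad e_2u=-e_1v,\qquad Tv=-2uv .
\]
Therefore
\[
\Delta v=-[e_1,e_2]u+TTv-\alpha e_2v-\beta e_1v+2uTv=2vTu+2uTv+TTv=0 .
\]
Integrating $\eta_j^2v^{-1}\Delta v=0$ by parts gives $\int\eta_j^2|\nabla\log v|^2\le4\int|\nabla\eta_j|^2$. So $v$ is locally constant, and then $u=0$. This means that $T$ is a Killing field, and Proposition \ref{P:killing} applies.
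\end{proof}

\section{Main theorems}

We now assemble the results of the previous sections. The first theorem gives the local structure for every tuple.

\begin{theorem}\label{T:local}
Let $M$ be a Lagrangian submanifold of $\tilde M^n(4c)$, $c\in\{0,1,-1\}$, and let $(n_1,\ldots,n_k)\in\mathcal S(n)$. Equality holds identically in \eqref{chen}, that is, $M$ is minimal $\delta(n_1,\ldots,n_k)$-ideal, if and only if each point of an open dense subset has a neighborhood congruent to an open part of
\begin{itemize}
\item[(a)] a product \eqref{formC}, if $c=0$;
\item[(b)] the Hopf projection of a join \eqref{formCP}, if $c=1$;
\item[(c)] the Hopf projection of one of the three immersions of Proposition \ref{P:CH}, if $c=-1$;
\end{itemize}
where the factors are simple and their ranks $(r_1,\ldots,r_s)$ fit into $(n_1,\ldots,n_k)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{T:1.1}, Lemmas \ref{L:blocks}(c) and \ref{L:fit}, and Propositions \ref{P:C}--\ref{P:CH}. Both sides of \eqref{chen} are continuous, so equality on a dense subset implies equality everywhere.
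\end{proof}

The second theorem identifies the factors when no entry of the tuple exceeds three.

\begin{theorem}\label{T:explicit}
{\rm(a)} Let $n\ge3$. Near every point where its second fundamental form is nonzero, a minimal $\delta(2)$-ideal Lagrangian submanifold of $\tilde M^n(4c)$ is given, up to congruence, by \eqref{potential} and \eqref{weier} with $a=(z,g_1,\ldots,g_n)$, where the $g_j$ are holomorphic, do not all vanish at $0$, and satisfy
\[
g_1^2+\cdots+g_n^2=-cz^2 .
\]
Conversely, all such functions give minimal $\delta(2)$-ideal Lagrangian submanifolds.

{\rm(b)} If $n_k\le3$, each factor in Theorem \ref{T:local} can be taken to be either of rank two, and given by holomorphic data as in Proposition \ref{P:rank2}, or of rank three, and obtained from a three-dimensional minimal Lagrangian submanifold as in Proposition \ref{P:rank3}. For $\delta(2,\ldots,2)$ only the first kind occurs.
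\end{theorem}

\begin{proof}
By Lemma \ref{L:fit}, a minimal Lagrangian submanifold is $\delta(2)$-ideal if and only if its rank is zero or two at every point. So (a) is Proposition \ref{P:rank2}. In (b) all ranks are two or three, and we apply Proposition \ref{P:rank2}, Lemma \ref{L:center}(d) and Proposition \ref{P:rank3} to each factor.
\end{proof}

The third theorem is global.

\begin{theorem}\label{T:global}
Let $(n_1,\ldots,n_k)\in\mathcal S(n)$, and let $M$ be a complete Lagrangian submanifold of $CP^n(4)$ for which equality holds identically in \eqref{chen}.
\begin{itemize}
\item[(a)] If $n$ is even, or if the tuple is not $(n-1)$, then $M$ is totally geodesic.
\item[(b)] For every odd $n\ge3$ and the tuple $(n-1)$ there are closed examples that are not totally geodesic, namely the circle bundles $M_{\mathcal X}$ over nonlinear complex Legendre submanifolds.
\item[(c)] If $n=3$ and $M$ is closed, then $M$ has the same image as $M_{\mathcal X}$ for a compact complex Legendre curve $\mathcal X$. Every compact Riemann surface occurs as such a curve.
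\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T:1.1}, $M$ is minimal. Suppose that it is not totally geodesic, and take a regular point of maximal rank. By Propositions \ref{P:nullity} and \ref{P:oneblock}, the type at this point is $(n)$, or it is $(n-1)$ and $n$ is odd. The type $(n)$ fits into no tuple of $\mathcal S(n)$, and the type $(n-1)$ fits only into $(n-1)$. So (a) follows from Lemma \ref{L:fit}. Parts (b) and (c) are Example \ref{E:twistor} and Proposition \ref{P:three}.
\end{proof}

\begin{remark}
Two questions are not settled here. First, we have not parametrized the simple factors of rank at least four whose center is larger than $\R\,\id$; these are the factors to which neither Proposition \ref{P:rank2} nor Proposition \ref{P:rank3} applies. Second, for odd $n\ge5$ we do not know whether every closed minimal $\delta(n-1)$-ideal Lagrangian submanifold of $CP^n(4)$ has the same image as some $M_{\mathcal X}$. By Proposition \ref{P:killing}, this is so whenever the relative nullity contains a unit Killing field on some open set.
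\end{remark}

\end{document}
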